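# A Short Proof of the Equivalence of Parallel Market Makers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liquidity providers in a prediction market can be modeled as automated market makers running in parallel. Bhaskara, Frongillo, Lindgren, and Papireddygari formalize this idea in five ways and prove them equivalent, using the duality theory of infimal convolutions. We give a short, self-contained proof of their theorem in full generality. We show by calculus that every aggregate position has a clearing price, and one inequality at that price then determines the valid trades in all five models. We also shorten the proof of their impossibility theorem for trading fees.

## 1 Introduction

Hanson (2003) showed how a scoring rule can serve as an automated market maker, quoting a price for every bet on an uncertain event. The same markets can be described by convex cost functions (Abernethy et al., 2013). Decentralized finance later popularized outside liquidity providers (LPs), who fund a market in return for fees. Bhaskara et al. (2023) bring LPs to prediction markets by letting each one run a market maker of its own.

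There are several ways to trade with many market makers at once. A trader might visit each separately, face one aggregate market maker, or keep buying from whichever is cheapest. The main theorem of Bhaskara et al. says that five such interpretations yield the same trades and leave all market makers agreeing on a price.

Their proof compares the interpretations in five pairs, supported by two propositions and four lemmas. These rest in turn on the conjugate-of-a-sum theorem and subdifferential calculus (Rockafellar, 1970, Theorems 16.4, 23.4, 23.5, and 23.8), and on a description of the subgradients of an infimal convolution (Strömberg, 1994, Theorem 3.6).

### 1.1 Contributions

We prove the equivalence theorem without any of those results (§3). The proof has two short lemmas: a tangent plane inequality, and the existence of a clearing price, which we find by minimizing a continuous function on a compact set. Attainment of the infimal convolution, coherence of the final state, and uniqueness of the split among LPs all follow from summing the first lemma at the price given by the second.

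We also dispense with the pairwise comparisons. We identify two families of trades, the smaller being the Pareto frontier of the larger, and observe that each interpretation lies between them.

Finally, we reprove the second theorem of Bhaskara et al., that four axioms on fees are incompatible (§4). Our argument needs two markets and four generating functions, where theirs needs four and seven.

### 1.2 Related work

The model and both theorems are due to Bhaskara et al. (2023), and we know of no other proof of the five-way equivalence. We keep their device of correcting a continuous trade by a final arbitrage. In §4 we keep their constant product LPs and their use of an idle LP to equalize liabilities.

Certifying efficiency by a common price is the classical argument for the first welfare theorem (Mas-Colell et al., 1995). Its connection to infimal convolution is well known in risk sharing (Barrieu and El Karoui, 2005; Jouini et al., 2008). Our Lemma 1 is the Fenchel–Young inequality with its equality case, and a version appears in Bhaskara et al.; see also Ovcharov (2015). Lemma 2 is related to the fact that an essentially smooth convex function has no subgradients on the boundary of its domain (Rockafellar, 1970, Theorem 26.1). We prove both lemmas directly.

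In decentralized finance, Engel and Herlihy (2021) and Angeris et al. (2023) study compositions of market makers, and Diamandis et al. (2023) route trades using a common dual price. The closest recent work is Cotton (2026, Lemma 6), which certifies an optimal split by a clearing price. That result allows fees, but treats a single scalar security and assumes that the clearing price exists.

## 2 Background

### 2.1 Notation

There are $n$ outcomes $y$, each with a security paying one dollar if $y$ occurs. We write $\Delta_n$ for the probability simplex, $\Delta_n^\circ$ for its relative interior, $\delta^y$ for its vertices, and $\mathbf 1$ for the all-ones vector. The relations $\succeq$ and $\succ$ are coordinatewise. We call a multiple of $\mathbf 1$ *cash*. Thus a vector is cash exactly when it is orthogonal to every vector whose coordinates sum to zero.

The set of subgradients of $f$ at $x$ is $\partial f(x)$. The infimal convolution of functions $C_i$ is
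$$\Big(\bigwedge_i C_i\Big)(x)=\inf\Big\{\sum_i C_i(x^i)\ \Big|\ \sum_i x^i=x\Big\}.$$

### 2.2 Technical definitions

**Definition 1 (Generating function).** A *generating function* is a bounded convex $G:\Delta_n\to\mathbb R$ whose extension $\overline G(x)=\|x\|_1G(x/\|x\|_1)$ is differentiable at every $x\succ0$.

We make no use of differentiability or continuity on the boundary.

**Definition 2 (Pseudobarrier).** A generating function $G$ is a *pseudobarrier* if $\|d^j\|\to\infty$ whenever $p^j\in\Delta_n^\circ$ converges to the relative boundary and $d^j\in\partial G(p^j)$.

### 2.3 Cost functions and scoring rules

The *cost function* of $G$ is
$$C(q)=G^*(q)=\sup_{p\in\Delta_n}\ \langle p,q\rangle-G(p).$$
It is finite and convex, and $C(q+c\mathbf 1)=C(q)+c$. A market maker with liability $q$ sells a bundle $b$ for $C(q+b)-C(q)$. Subtracting this much cash from $b$ gives the *net trade*, which leaves $C$ unchanged.

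The *scoring rule* of $G$ assigns to $p\in\Delta_n^\circ$ the vector
$$S_G(p)=d+\big(G(p)-\langle d,p\rangle\big)\mathbf 1,\qquad d\in\partial G(p).$$
Since $G-\langle d,\cdot\rangle$ is minimized at the interior point $p$, the vector $d-\nabla\overline G(p)$ is cash. So $S_G(p)$ does not depend on $d$, is additive in $G$, and is itself a subgradient at $p$. It describes the tangent plane of $G$ at $p$: the derivative of $G$ in direction $p'-p$ is $\langle p'-p,S_G(p)\rangle$, and
$$\langle p',S_G(p)\rangle\le G(p')\quad\text{for all }p'\in\Delta_n,\text{ with equality at }p'=p.\tag{1}$$

## 3 Equivalence of interpretations

Fix generating functions $G_1,\dots,G_k$, with cost functions $C_i$ and scoring rules $S_i$. Write $G=\sum_iG_i$, $S=S_G=\sum_iS_i$, and $C=\bigwedge_iC_i$.

### 3.1 Five interpretations of parallel market making

The market state is a list of liabilities $\{q^i\}$, with sum $q$. A *profile* is a list of trades $\{r^i\}$. It gives the trader the total $r=\sum_ir^i$ and moves the state to $\{q^i+r^i\}$. The five interpretations offer the following profiles.

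1. **Separate cost functions.** The trader picks any $r^i$ with $C_i(q^i+r^i)=C_i(q^i)$ for all $i$.

2. **One cost function.** The trader picks $r$ with $C(q+r)=C(q)$. The market then splits it as $r=\sum_ir^i$ with $C_i(q^i+r^i)=C_i(q^i)$. That such a split exists is part of the theorem.

3. **Separate scoring rules.** Market maker $i$ stores a price $p^i\in\Delta_n^\circ$. The trader picks new prices $\hat p^i\in\Delta_n^\circ$ and receives $r^i=S_i(\hat p^i)-S_i(p^i)$.

4. **One scoring rule.** The market stores one price $p\in\Delta_n^\circ$. The trader picks $\hat p\in\Delta_n^\circ$ and receives $S(\hat p)-S(p)$, of which $i$ supplies $S_i(\hat p)-S_i(p)$.

5. **Continuous trading.** The trader picks $v\in\mathbb R^n$ and $\alpha\ge0$. For $\alpha$ units of time, they buy $v\,dt$ from a market maker whose current quote, the directional derivative $C_i'(\,\cdot\,;v)$, is lowest. They may then carry out an arbitrage, buying bundles that sum to zero at negative total cost. The profile records the net trade with each market maker.

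Bhaskara et al. take the process in interpretation 5 as given. For completeness, we construct it in Appendix A.

In every interpretation the trader is rational. An offered profile with total $r$ is *valid* if no offered profile has a total $r'\succeq r$ with $r'\ne r$. The *valid trades* are the totals of valid profiles.

A price $p\in\Delta_n^\circ$ is *consistent* if $p\in\partial C_i(q^i)$ for all $i$, and the state is *coherent* if it has a consistent price. In interpretations 3 and 4, $q^i$ is the score of the stored price $p^i$ up to cash, and consistency means $S_i(p)=S_i(p^i)$ for all $i$. We check below that these two notions agree.

### 3.2 Equivalence of the interpretations

One point needs care: the interpretations do not match one market maker at a time. If $G_i=0$, the scoring rule offers only the zero trade, while $C_i(x)=\max_yx_y$ accepts many others. The step labeled $(4\leftrightarrow1)$ in the original proof identifies these two sets of trades, which is correct for a pseudobarrier but not in this example. We therefore compare only Pareto frontiers.

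**Theorem 1 (Bhaskara et al., Theorem 1).** *Suppose at least one $G_i$ is a pseudobarrier. At any coherent state, interpretations 1–5 have the same valid trades, and each valid profile leads to a coherent state.*

*More precisely, if $p$ is a consistent price, then in every interpretation the valid profiles are exactly*
$$r^i=S_i(\hat p)-S_i(p)\quad(i=1,\dots,k),\qquad\text{for }\hat p\in\Delta_n^\circ.\tag{2}$$

We call (2) the *common-price profile* at $\hat p$.

### 3.3 Technical lemmas

The first lemma says that a bundle costs at least its value at the current price.

**Lemma 1.** *For $p\in\Delta_n^\circ$ and $w\in\mathbb R^n$,*
$$C_i\big(S_i(p)+w\big)\ge\langle p,w\rangle.$$
*The following are equivalent: equality holds; $w$ is cash; $p\in\partial C_i(S_i(p)+w)$. In particular, $C_i(S_i(p))=0$.*

*Proof.* Let $x=S_i(p)+w$. Then $C_i(x)$ is the supremum of the concave function $p'\mapsto\langle p',x\rangle-G_i(p')$. At $p$, this function has value $\langle p,w\rangle$, which gives the inequality. Its derivative at $p$ in direction $p'-p$ is $\langle p'-p,w\rangle$, so the interior point $p$ is a maximizer exactly when $w$ is cash.

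If equality holds, then $C_i(x')\ge\langle p,x'\rangle-G_i(p)=C_i(x)+\langle p,x'-x\rangle$ for all $x'$, so $p\in\partial C_i(x)$. Conversely, if $p\in\partial C_i(x)$, the subgradient inequality at $x'=S_i(p)$ reads $0\ge C_i(x)-\langle p,w\rangle$, which forces equality. ∎

Hence $p\in\partial C_i(S_i(p^i))$ exactly when $S_i(p^i)-S_i(p)$ is cash. That cash must be zero, as $C_i$ vanishes at both vectors. So the two notions of consistency agree.

The second lemma supplies clearing prices. It is the only place we use the pseudobarrier.

**Lemma 2.** *If some $G_i$ is a pseudobarrier, then every $z\in\mathbb R^n$ equals $S(\hat p)+c\mathbf 1$ for some $\hat p\in\Delta_n^\circ$ and $c\in\mathbb R$.*

*Proof.* Choose $M$ with $|G_i|\le M$ for all $i$, and let $u=\mathbf 1/n$. For $0<\epsilon<1/n$, let $p^\epsilon$ minimize the continuous function $G(p)-\langle p,z\rangle$ on the compact set $\{p\in\Delta_n\mid p\succeq\epsilon\mathbf 1\}$. Moving from $p^\epsilon$ toward $u$ stays in this set, so $\langle u-p^\epsilon,S(p^\epsilon)-z\rangle\ge0$. Using $\langle p^\epsilon,S(p^\epsilon)\rangle=G(p^\epsilon)$, we get
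$$\frac1n\sum_{i,y}S_i(p^\epsilon)_y=\langle u,S(p^\epsilon)\rangle\ge G(p^\epsilon)+\langle u-p^\epsilon,z\rangle\ge-kM-2\|z\|_\infty.$$
Each summand on the left is at most $M$, by (1) with $p'=\delta^y$. Since their sum is bounded below, all the vectors $S_i(p^\epsilon)$ are bounded uniformly in $\epsilon$.

One of the $G_i$ is a pseudobarrier, so the points $p^\epsilon$ cannot accumulate at the boundary. Thus $p^\epsilon\succ\epsilon\mathbf 1$ for small $\epsilon$. At such a minimizer the derivative vanishes in every direction along the simplex, so $z-S(p^\epsilon)$ is cash. ∎

### 3.4 Proof of Theorem 1

By Lemma 1, each $q^i-S_i(p)$ is cash. Adding cash to a liability changes neither the offered profiles nor the consistent prices, so we may assume $q^i=S_i(p)$. Then $C_i(q^i)=0$.

Call a profile *admissible* if $C_i(q^i+r^i)=0$ for all $i$. The common-price profile at $\hat p$ leads to the state $\{S_i(\hat p)\}$. By Lemma 1, it is admissible and that state is coherent. It remains to show that these are exactly the valid profiles.

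**The cheapest split.** Given any $r$, use Lemma 2 to write $q+r=S(\hat p)+c\mathbf 1$. For any split $r=\sum_ib^i$, the vectors $w^i=q^i+b^i-S_i(\hat p)$ sum to $c\mathbf 1$. Summing Lemma 1 over $i$ gives
$$\sum_iC_i(q^i+b^i)\ge c,\qquad\text{with equality if and only if every }w^i\text{ is cash}.\tag{3}$$
Equality is attained, for instance with $w^1=c\mathbf 1$ and all other $w^i=0$. Hence $C(q+r)=c$. Whenever equality holds, the net trades $b^i-C_i(q^i+b^i)\mathbf 1$ form the common-price profile at $\hat p$.

**The Pareto frontier.** Apply (3) to an admissible profile with total $r$, obtaining $c\le0$. If $c=0$, equality holds, and the profile is the common-price profile at $\hat p$. If $c<0$, that common-price profile has the strictly better total $r-c\mathbf 1$.

Conversely, suppose the total of an admissible profile exceeds that of the common-price profile at some $\hat p$ by $w\succeq0$. Summing Lemma 1 at $\hat p$ gives $0\ge\langle\hat p,w\rangle$, and so $w=0$ because $\hat p\succ0$. We conclude:

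> If an interpretation offers only admissible profiles, and offers every common-price profile, then its valid profiles are exactly the common-price profiles.

**The five interpretations.** Each meets both conditions.

1. The offered profiles are exactly the admissible ones.

2. Since $C(q+r)=c$, and in particular $C(q)=0$, the accepted trades are exactly $r=S(\hat p)-S(p)$. The common-price profile is an admissible split of such a trade, and by the case $c=0$ above it is the only one.

3. We have $S_i(p^i)=S_i(p)=q^i$ and $C_i(S_i(\hat p^i))=0$, so every offered profile is admissible. Taking all $\hat p^i$ equal gives the common-price profiles.

4. The offered profiles are exactly the common-price ones.

5. The payments to market maker $i$ add up to the change in $C_i$. So if $b^i$ is the total bundle bought from $i$, the profile is $b^i-C_i(q^i+b^i)\mathbf 1$, which is admissible. The continuous phase produces some split of $\alpha v$, and an arbitrage can replace it with any strictly cheaper split. The trader can therefore always finish at a cheapest split, which by (3) nets to a common-price profile. Taking $\alpha=1$ and $v=S(\hat p)-S(p)$ yields the one at any prescribed $\hat p$. ∎

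## 4 The impossibility result for trading fees

Suppose the LPs hold $q^i=S_i(p)$ and a trader moves the price to $\hat p$, so that $r^i$ is given by (2). Bhaskara et al. consider four axioms on the cash fees for this trade.

**Axiom 1 (Budget balance).** The trader's fee is the sum of the LPs' fees.

**Axiom 2 (Trader simplicity).** The trader's fee depends only on the totals $(r,q)$.

**Axiom 3 (LP decomposability).** There is one function $\mathsf{fee}_{\rm LP}$ such that each LP $i$ earns $\mathsf{fee}_{\rm LP}(r^i,q^i)$.

**Axiom 4 (Nonnegativity).** Each fee is nonnegative, and is zero exactly when the corresponding trade is zero.

We need the axioms only for markets with two LPs whose generating functions vanish at the vertices of the simplex. Such functions are nonpositive, so they meet both the no-liability and optimal deposit conditions of Bhaskara et al.

**Theorem 2 (Bhaskara et al., Theorem 2).** *For $n\ge3$, Axioms 1–4 are incompatible.*

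*Proof.* For distinct outcomes $a,b$, let $G_{ab}(p)=-2\sqrt{2p_ap_b}$. Its score is $-\sqrt{2p_b/p_a}\,\delta^a-\sqrt{2p_a/p_b}\,\delta^b$. When $p_a:p_b$ moves from $1:2$ to $2:1$, this LP starts with liability $-2\delta^a-\delta^b$ and supplies the trade $\delta^a-\delta^b$. By Axioms 3 and 4, it earns a fee $\phi(a,b)>0$ that depends only on $(a,b)$.

Choose the ordered pair $(a,c)$ minimizing $\phi$, and let $b$ be a third outcome. Set
$$H(p)=-3p_b+12\max\{p_b-\tfrac12,0\}^2.$$
This generating function vanishes at the vertices and has constant score $-3\delta^b$ while $p_b<\frac12$. Consider two markets, with any positive prices for the remaining outcomes.

| LPs | Move in $p_a:p_b:p_c$ | Total LP fees |
|---|---|---|
| $G_{ab}$ and $G_{bc}$ | $1:2:4$ to $4:2:1$ | $\phi(a,b)+\phi(b,c)$ |
| $G_{ac}$ and $H$ | $1:1:2$ to $2:1:1$ | $\phi(a,c)$ |

In the second market, $H$ does not trade and so earns nothing. Both markets have $q=-2\delta^a-3\delta^b-\delta^c$ and $r=\delta^a-\delta^c$. Axioms 1 and 2 now give $\phi(a,c)=\phi(a,b)+\phi(b,c)\ge2\phi(a,c)$, a contradiction. ∎

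## 5 Discussion and open directions

The proof of Theorem 1 gives slightly more than its statement. First, Lemma 2 also bounds the sum $S(p^\epsilon)$, so it suffices that $G$ be a pseudobarrier, even if no individual $G_i$ is. Second, interpretations 1, 3, and 5 do not need a coherent starting state. After normalizing $C_i(q^i)=0$, the same argument shows that their valid profiles are $r^i=S_i(\hat p)-q^i$. Every rational trade therefore restores coherence.

If $G$ is not a pseudobarrier, liquidity can run out and Lemma 2 can fail. Bhaskara et al. suggest extending the scoring rules to boundary prices in that case. It would be interesting to find an equally short proof for such an extension.

## Appendix A Additional work from Section 3

We verify that the process in interpretation 5 is well defined. Fix $v$ and $\alpha>0$. After selling $sv$, market maker $i$ quotes $m_i(s)=C_i'(q^i+sv;v)$, since cash payments do not affect quotes. As the right derivative of a finite convex function, $m_i$ is nondecreasing and right-continuous, and hence upper semicontinuous.

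A *run* consists of nondecreasing functions $a_i$ on $[0,\alpha]$, with $a_i(0)=0$ and $\sum_ia_i(t)=t$, such that for $t<\alpha$,
$$a_i'(t)>0\ \Longrightarrow\ m_i(a_i(t))\le m_j(a_j(t))\text{ for all }j.$$
The $a_i$ are 1-Lipschitz, so the payment to $i$ is
$$\int_0^\alpha m_i(a_i(t))\,a_i'(t)\,dt=C_i\big(q^i+a_i(\alpha)v\big)-C_i(q^i),$$
as used in §3.4.

**Proposition 1.** *A run exists.*

*Proof.* Divide $[0,\alpha]$ into $N$ equal steps. During each step, buy from a market maker whose quote is lowest at the start of that step. The resulting paths $a_i^N$ are nondecreasing and 1-Lipschitz, and they sum to $t$. By the Arzelà–Ascoli theorem, they converge uniformly along a subsequence to paths $a_i$ with the same properties.

Suppose $a_i'(t)>0$, and let $t<t'\le\alpha$. Then $a_i(t')>a_i(t)$, so $a_i^N(t')>a_i(t)+\alpha/N$ for large $N$ in the subsequence. Hence $i$ was chosen at some step starting before $t'$, having already sold more than $a_i(t)$. Since quotes are nondecreasing, $m_i(a_i(t))\le m_j(a_j^N(t'))$ for all $j$. Letting $N\to\infty$ and then $t'\downarrow t$, upper semicontinuity gives $m_i(a_i(t))\le m_j(a_j(t))$. ∎
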